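\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\cb}{\mathcal{B}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\LP}{\mathrm{LP}}

\title{Capacitated Covering with Optimal Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study covering with hard capacities. The input is a set of points and a set of balls in a metric space, and each ball can serve a limited number of the points inside it. The task is to serve all points with as few balls as possible. An $(\alpha,\beta)$-approximation uses at most $\alpha$ times the optimal number of balls and may enlarge their radii by a factor of $\beta$. A constant $\alpha$ is NP-hard to achieve when $\beta<3$. It was known to be achievable with $\beta=4.24$ for uniform capacities, and with $\beta=5$ for capacities that are monotonic in the radius.

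We close this gap and remove the assumption on the capacities. For monotonic capacities we give a $(2,3)$-approximation, whose factor $2$ matches the integrality gap of the natural LP. For arbitrary capacities we give a $(13,3)$-approximation. The second result comes from a reduction to a covering problem without capacities. The same reduction gives an $(O(d\log(1/\epsilon)),1+\epsilon)$-approximation in $\real^d$ for arbitrary capacities, and a constant approximation with no expansion for disks in the plane with uniform or monotonic capacities.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a set of $n$ points and $\cb$ a set of balls in a metric space. The ball $B_i\in\cb$ has center $c_i$, radius $r_i>0$, and a positive integer \emph{capacity} $U_i$. A \emph{cover} is a subset of $\cb$ together with an assignment of every point to a selected ball containing it, in which each $B_i$ receives at most $U_i$ points. The capacities are hard: a ball can be selected only once. We seek a cover with the fewest balls, and call this the \emph{Metric General Capacitated Covering} (MGCC) problem.

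Bandyapadhyay, Bhowmick, Inamdar and Varadarajan~\cite{BBIV} introduced two special cases. In \emph{Metric Capacitated Covering} (MCC) all capacities are equal. In \emph{Metric Monotonic Capacitated Covering} (MMCC), $r_i>r_k$ implies $U_i\ge U_k$. We write ECC, EMCC and EGCC for the Euclidean versions of MCC, MMCC and MGCC.

Wolsey's greedy algorithm~\cite{Wolsey} is an $O(\log n)$ approximation for all of these problems. Since the metric problems contain Set Cover, one turns to bi-criteria guarantees. Let $\beta B_i$ be the ball with center $c_i$ and radius $\beta r_i$. A \emph{$\beta$-cover} is defined like a cover, except that $B_i$ may receive any points of $\beta B_i$. An \emph{$(\alpha,\beta)$-approximation} is a $\beta$-cover with at most $\alpha$ times as many balls as an optimal (unexpanded) cover. For $\beta<3$, an $(o(\log n),\beta)$-approximation is NP-hard to find, even without capacities~\cite{BBIV}.

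The algorithms of~\cite{BBIV} give a $(21,6.47)$-approximation for MCC, a $(21,9)$-approximation for MMCC, and an $(O(\epsilon^{-4d}\log(1/\epsilon)),1+\epsilon)$-approximation for EMCC in $\real^d$. Bandyapadhyay and Basu Roy~\cite{BB} improved the first of these to $(15,6.47)$. Bandyapadhyay~\cite{Ban} reduced the expansion to $4.24$ for MCC and to $5$ for MMCC, with a large constant $\alpha$. These papers leave two questions open. Does expansion $3$ suffice for a constant approximation? And does the Euclidean problem have a constant approximation without expansion? For the latter, no bound better than $O(\log n)$ was known, even in the plane.

\medskip\noindent{\bf Related Work.}
Without capacities, the metric problem has a simple $(1,3)$-approximation (see~\cite{Ban}), covering by disks in the plane has a PTAS~\cite{MR}, and there is a $(1+\epsilon,1+\epsilon)$-approximation in any fixed dimension~\cite{HL}. Chan, Grant, K\"onemann and Sharpe~\cite{CGKS}, extending work of Varadarajan~\cite{Var}, round the Set Cover LP within a constant factor for set systems of linear shallow cell complexity.

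Hard capacities have been studied closely for vertex cover, beginning with Chuzhoy and Naor~\cite{CN}. Following Cheung, Goemans and Wong~\cite{CGW}, Kao~\cite{Kao} and Wong~\cite{Wong} obtained an $f$-approximation when each element lies in at most $f$ sets. Chakrabarty, Grant and K\"onemann~\cite{CGK} used \emph{priority} covering to solve column-restricted covering programs. There, a ``capacity'' is an amount that a set supplies to each of its elements, and not a budget that the elements share. A reduction from partial covering to the Set Cover LP appears in~\cite{IV}. For covering several submodular constraints at once, see~\cite{CIQVZ,BCK}.

\subsection{Our Results and Contributions}

We answer the first question, for all capacities, and the second question in the plane. All of our guarantees hold relative to the natural LP relaxation.

\begin{itemize}
\item MMCC, and hence MCC, has a $(2,3)$-approximation (Theorem~\ref{thm:mono}). The expansion is optimal unless $\mathrm{P}=\mathrm{NP}$. The factor $2$ is optimal relative to the LP, whatever expansion is allowed.
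\item MGCC has a $(13,3)$-approximation (Theorem~\ref{thm:general}). Thus $3$ is the exact threshold for constant approximability in all three capacity models. We know of no earlier $(O(1),O(1))$-approximation for arbitrary capacities and radii.
\item EGCC in $\real^d$ has a $(23+10d\ln(1+2/\epsilon),\,1+\epsilon)$-approximation (Theorem~\ref{thm:euclid}). This is exponentially smaller than the earlier factor, and monotonicity is not needed.
\item EMCC, and hence ECC, has an $O(1)$ approximation in the plane with no expansion (Theorem~\ref{thm:plane}).
\end{itemize}

The earlier metric algorithms let an open ball absorb the load of its neighbors, and then expand some ball to reach the whole cluster. We avoid this step. Instead, each open ball contributes a single covering constraint, which says that the balls opened later must take enough load away from it. For monotonic capacities we handle these constraints by an extreme point argument adapted from~\cite{CGW,Wong}. We alternate it with the step from~\cite{BBIV} that merges balls through a common point into the largest one. For arbitrary capacities merging fails. We replace it by a reduction to priority covering (Theorem~\ref{thm:reduction}), and we satisfy the constraints by a greedy algorithm guided by the lower barrier potential of Batson, Spielman and Srivastava~\cite{BSS}.

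\medskip\noindent{\bf Limitations.}
We do not show that a factor below $2$ is NP-hard. For arbitrary capacities, we locate the integrality gap at expansion $3$ only between $2$ and $13$. Our result without expansion needs both $d=2$ and monotonicity.

\medskip
Section~\ref{sec:lp} states the LP, and Section~\ref{sec:framework} presents the rounding algorithms. The two Euclidean lemmas are proved in Appendix~\ref{ap:euclid}. Appendix~\ref{ap:lower} recalls the matching lower bounds.

\section{LP Relaxation for MGCC}\label{sec:lp}

We assume that $P$ is nonempty and that a cover exists. The variable $y_i$ is the extent to which $B_i$ is selected, and $x_{ij}$ is the extent to which $p_j\in P$ is assigned to $B_i$.
\begin{align}
\text{minimize}\quad \textstyle\sum_{i} y_i& \nonumber\\
\text{s.t.}\qquad 0\le x_{ij}&\le y_i\le 1 &&\forall B_i\in\cb,\ \forall p_j\in P \label{c:open}\\
\textstyle\sum_{j} x_{ij}&\le y_iU_i &&\forall B_i\in\cb \label{c:cap}\\
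\textstyle\sum_{i} x_{ij}&=1 &&\forall p_j\in P \label{c:flow}\\
x_{ij}&=0 &&\text{whenever } p_j\notin B_i \label{c:cover}
\end{align}
The \emph{cost} of $(x,y)$ is $\sum_i y_i$. The optimal cost, denoted by $\LP$, is at most the size of any cover. We call $x_{ij}$ the \emph{flow} from $B_i$ to $p_j$, and say that $B_i$ \emph{serves} $p_j$ if $x_{ij}>0$. In sums we identify a ball with its index.

Suppose that a set of balls can send one unit of flow to every point, with each $B_i$ sending at most $U_i$ units, all to points of $\beta B_i$. The capacities are integers, so a maximum flow computation makes this set a $\beta$-cover. It is therefore enough to exhibit fractional assignments.

\section{The Algorithmic Framework}\label{sec:framework}

Fix an expansion factor $\beta\ge1$. Our algorithms commit to a set $\ch\subseteq\cb$ of \emph{heavy} balls, and only these are ever expanded.

\begin{defn}
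An \emph{$\ch$-solution} is a pair $(x,y)$ that satisfies (\ref{c:open})--(\ref{c:flow}), in which every $B_i\in\ch$ has $y_i=1$ and serves only points of $\beta B_i$, and every $B_i\notin\ch$ serves only points of $B_i$. The balls of $\cl=\{B_i\notin\ch : y_i>0\}$ are called \emph{light}.
\end{defn}

Consider an $\ch$-solution in which every point is served by some heavy ball. For $p_j\in P$, $B_i\in\cl$ and $B_h\in\ch$, define
\begin{equation}\label{eq:notation}
\lambda_j=\sum_{i\in\cl}x_{ij}<1,\qquad
z_{ij}=\frac{x_{ij}}{y_i},\qquad
\theta_{hj}=\frac{x_{hj}}{1-\lambda_j},\qquad
D_h=\sum_j\theta_{hj}\lambda_j .
\end{equation}
Then $z_{ij}\le 1$ and $\sum_j z_{ij}\le U_i$, so $B_i$ can send the flows $z_{ij}$ if it is fully selected. The number $\theta_{hj}$ is the share of $B_h$ in the heavy flow to $p_j$, and $\sum_{h\in\ch}\theta_{hj}=1$. The next lemma lets us replace all of the light flow, subject to one constraint per heavy ball.

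\begin{lem}\label{lem:replace}
Let the numbers $u_j\in[0,1]$ satisfy $\sum_j\theta_{hj}u_j\ge D_h$ for all $B_h\in\ch$. Then the heavy balls can send exactly $1-u_j$ units of flow to each $p_j$, without exceeding their capacities and without serving any new points.
\end{lem}
\begin{proof}
Let $B_h$ send $\theta_{hj}(1-u_j)$ to $p_j$. Its total flow is at most $\sum_j\theta_{hj}-D_h=\sum_j\theta_{hj}(1-\lambda_j)=\sum_jx_{hj}\le U_h$.
\end{proof}

\subsection{The Algorithm for the MMCC Problem}

In this subsection $\beta=3$ and the capacities are monotonic. Let $\val(\ch)$ be the minimum cost of an $\ch$-solution. This is the value of a linear program. We have $\val(\emptyset)=\LP$ and $\val(\ch)\ge|\ch|$. The algorithm enlarges $\ch$ one ball at a time without increasing $\val(\ch)$.

\begin{lem}\label{lem:merge}
Given an $\ch$-solution in which some point is served by no heavy ball, we can find in polynomial time a ball $B_k\notin\ch$ and an $(\ch\cup\{B_k\})$-solution of the same cost.
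\end{lem}
\begin{proof}
Let $p$ be such a point, and let $\cs\subseteq\cl$ be the set of balls serving it. All of them contain $p$, and $\sum_{i\in\cs}y_i\ge1$ by (\ref{c:open}) and (\ref{c:flow}). Let $B_k\in\cs$ have the largest radius, with ties broken in favor of larger capacity. By monotonicity, $U_k\ge U_i$ for all $B_i\in\cs$. Since $y_k\le 1$, we can choose $\mu_i\in[0,1]$ for $B_i\in\cs$ with $\mu_k=1$ and $\sum_{i\in\cs}\mu_iy_i=1$.

For each $B_i\in\cs\setminus\{B_k\}$, transfer a $\mu_i$ fraction of $y_i$ to $y_k$, and a $\mu_i$ fraction of every $x_{ij}$ to $x_{kj}$. This preserves the cost and (\ref{c:flow}). The variables of $B_i$ are scaled by a common factor, so they still satisfy (\ref{c:open}) and (\ref{c:cap}). Now $y_k=1$, and the flow out of $B_k$ is at most $\sum_{i\in\cs}\mu_iy_iU_i\le U_k$, where the $y_i$ are the old values. Finally, any point $p_j$ served by $B_k$ lies in some $B_i\in\cs$, and so
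\[
\dist(c_k,p_j)\le \dist(c_k,p)+\dist(p,c_i)+\dist(c_i,p_j)\le r_k+2r_i\le 3r_k.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:step}
Given $\ch$ with $\val(\ch)<\infty$, we can find in polynomial time either a ball $B_k\notin\ch$ with $\val(\ch\cup\{B_k\})\le\val(\ch)$, or a $3$-cover with at most $\val(\ch)+|\ch|$ balls.
\end{lem}
\begin{proof}
Compute an optimal $\ch$-solution $(x,y)$. By Lemma~\ref{lem:merge} we may assume that every point is served by a heavy ball, so the notation (\ref{eq:notation}) applies. For $v\in[0,1]^{\cl}$ put $u_j(v)=\sum_{i\in\cl}z_{ij}v_i$, and consider the linear program
\begin{equation}\label{eq:aux}
\min\Big\{\sum_{i\in\cl}v_i \;:\; v\in[0,1]^{\cl},\quad \sum_j\theta_{hj}u_j(v)\ge D_h\ \ \forall B_h\in\ch\Big\}.
\end{equation}
The restriction $y_\cl$ of $y$ to $\cl$ is feasible, because $u_j(y_\cl)=\lambda_j$. Let $v^*$ be an optimal extreme point. There are only $|\ch|$ constraints besides the bounds on the variables, so at most $|\ch|$ coordinates of $v^*$ are fractional.

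Let $v$ be the last point on the segment from $y_\cl$ to $v^*$ at which $u_j(v)\le1$ for all $j$. Select each light ball $B_i$ to the extent $v_i$, and let it send $z_{ij}v_i$ to $p_j$. Complete the flow by Lemma~\ref{lem:replace}. Since $v$ is feasible for (\ref{eq:aux}) and costs no more than $y_\cl$, this is an $\ch$-solution of cost at most $\val(\ch)$.

If $v\ne v^*$, then $u_j(v)=1$ for some $j$. No heavy ball serves this $p_j$, and Lemma~\ref{lem:merge} gives the first outcome. If $v=v^*$, then at most $\val(\ch)$ balls are fully selected, counting the heavy ones, and at most $|\ch|$ balls are fractionally selected. Together they form a $3$-cover.
\end{proof}

Start with $\ch=\emptyset$ and apply Lemma~\ref{lem:step} repeatedly, adding $B_k$ to $\ch$ whenever the first outcome occurs. There are at most $|\cb|+1$ rounds. Only the set $\ch$ is passed from one round to the next, so all numbers have polynomial size. Throughout, $|\ch|\le\val(\ch)\le\LP$, and the final $3$-cover has at most $2\,\LP$ balls. This proves our first theorem.

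\begin{theorem}\label{thm:mono}
The MMCC problem has a polynomial time $(2,3)$-approximation algorithm.
\end{theorem}

\subsection{The Algorithm for the MGCC Problem}\label{sec:general}

With arbitrary capacities, the largest ball through a point may be unable to take over the flow of the others, and Lemma~\ref{lem:merge} fails. We reduce instead to a problem in which a ball may cover any number of points, but each point accepts only balls of large enough capacity.

\begin{defn}
Let $P'\subseteq P$ and $\cb'\subseteq\cb$, and let each $p_j\in P'$ have a \emph{threshold} $\tau_j$. Put
\[
\cs_j=\{B_i\in\cb' : p_j\in B_i,\ U_i\ge\tau_j\}.
\]
Weights $w_i\ge 0$ on $\cb'$ form a \emph{fractional priority cover} if $\sum_{i\in\cs_j}w_i\ge1$ for all $p_j\in P'$. A ball $B_i$ is \emph{eligible} for $p_j$ if $p_j\in\beta B_i$ and $U_i\ge\tau_j$. A \emph{$(\rho,\beta)$-priority rounding} is a polynomial time algorithm that, given any such $P'$, $\cb'$, $\tau$ and $w$, returns at most $\rho\sum_iw_i$ balls of $\cb'$ that include an eligible ball for every point of $P'$.
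\end{defn}

Suppose that we have a $(\rho,\beta)$-priority rounding with $\rho\ge1$. The Preprocessing step uses it to give every point a constant amount of heavy flow. The Main Rounding step then selects light balls that meet the constraints of Lemma~\ref{lem:replace}.

\subsubsection{The Preprocessing Step}

Let $(x,y)$ be an optimal LP solution. Put $\cl_0=\{B_i: 0<y_i\le 1/4\}$ and $Y_0=\sum_{i\in\cl_0}y_i$.

\begin{lem}\label{lem:preproc}
In polynomial time we can compute a set $\ch$ and an $\ch$-solution such that:
\begin{enumerate}
\item every light ball belongs to $\cl_0$ and keeps its value $y_i$;
\item every point receives at least $1/12$ units of flow from the heavy balls;
\item $|\ch|\le 4(\LP-Y_0)+\left(\frac49+\frac{3\rho}{2}\right)Y_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Initialize $\ch=\{B_i:y_i>1/4\}$, which has at most $4(\LP-Y_0)$ balls. We will add balls of $\cl_0$ to $\ch$, and make them the \emph{owners} of some points. The flow $x$ is not changed until the end. A point $p_j$ is \emph{deficient} if it has no owner and $\sum_{i\in\ch}x_{ij}<1/12$ for the current $\ch$. The set of deficient points only shrinks.

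For each initially deficient point $p_j$, let $\tau_j$ be the least integer such that the balls of $\cl_0$ with capacity at most $\tau_j$ send at least $1/4$ units of flow to $p_j$. It exists because $\cl_0$ sends more than $11/12$ units to $p_j$. Then $\sum_{i\in\cl_0}x_{ij}/U_i\ge 1/(4\tau_j)$. Summing over these points and using (\ref{c:cap}), we get
\begin{equation}\label{eq:price}
\sum_j\frac1{\tau_j}\le 4\sum_{i\in\cl_0}\frac{1}{U_i}\sum_jx_{ij}\le 4Y_0.
\end{equation}

\emph{First stage.} While some $B_i\in\cl_0\setminus\ch$ is eligible for at least $9U_i$ deficient points, make it the owner of exactly $9U_i$ of them and add it to $\ch$. These points have $\tau_j\le U_i$, so they contribute at least $9$ to the left side of (\ref{eq:price}). No point gets two owners. Hence this stage adds at most $4Y_0/9$ balls.

\emph{Second stage.} Let $P'$ be the set of points that are still deficient, and let $\cb'=\cl_0\setminus\ch$. A point $p_j\in P'$ receives less than $1/12$ from $\ch$. By the minimality of $\tau_j$, it receives less than $1/4$ from the balls of $\cl_0$ with capacity below $\tau_j$. Therefore
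\[
\sum_{i\in\cs_j}y_i\ \ge\ \sum_{i\in\cs_j}x_{ij}\ \ge\ 1-\frac1{12}-\frac14=\frac23 ,
\]
and $w_i=3y_i/2$ is a fractional priority cover. The priority rounding returns a set $\cg\subseteq\cb'$ of at most $3\rho Y_0/2$ balls. Give each point of $P'$ an eligible owner in $\cg$, and add $\cg$ to $\ch$. Since the first stage has ended, each $B_i\in\cg$ owns fewer than $9U_i$ points.

Now set $y_i=1$ for all $B_i\in\ch$. For every point that has an owner, multiply all of its incoming flows by $11/12$, and let the owner send it an additional $1/12$. An owner $B_i$ belongs to $\cl_0$, so it originally sent at most $U_i/4$. It now sends at most $U_i/4+9U_i/12=U_i$, all to points of $\beta B_i$. No flow from any other ball increases. We thus have an $\ch$-solution with properties 1 and 3. A point with an owner gets $1/12$ from that owner. A point without an owner is not deficient, and its flow is unchanged. This gives property 2.
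\end{proof}

\subsubsection{The Main Rounding Step}

From now on $(x,y)$ is the $\ch$-solution of Lemma~\ref{lem:preproc}, and we use the notation (\ref{eq:notation}). Thus $\lambda_j\le 11/12$ for every point and $y_i\le1/4$ for every light ball. Let $Y=\sum_{i\in\cl}y_i\le Y_0$. For $\co\subseteq\cl$, and for each heavy ball $B_h$ with $D_h>0$, define
\[
u_j(\co)=\min\Big\{1,\sum_{i\in\co}z_{ij}\Big\},\qquad
f_h(\co)=\frac1{D_h}\sum_j\theta_{hj}u_j(\co).
\]
The balls of $\co$ can supply exactly $u_j(\co)$ to each $p_j$, by scaling down the flows $z_{ij}$ where necessary. By Lemma~\ref{lem:replace}, $\ch\cup\co$ is a $\beta$-cover as soon as $f_h(\co)\ge1$ for all $h$ with $D_h>0$.

Each $f_h$ is nondecreasing, and $f_h(\emptyset)=0$. Write $\partial_if_h(\co)=f_h(\co\cup\{B_i\})-f_h(\co)$, and define $\partial_iu_j(\co)$ in the same way. We first show that the light balls make progress, on average, on every unsatisfied constraint.

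\begin{lem}\label{lem:progress}
For all $\co\subseteq\cl$ and all $h$ with $D_h>0$,
\[
\sum_{i\in\cl}y_i\,\partial_if_h(\co)\ \ge\ \frac{37-34f_h(\co)}{48}.
\]
\end{lem}
\begin{proof}
Fix $p_j$ and write $u=u_j(\co)$ and $\lambda=\lambda_j$. We claim that
\begin{equation}\label{eq:point}
\sum_{i\in\cl}y_i\,\partial_iu_j(\co)\ \ge\ (1-u)\Big(\lambda-\frac u4\Big)\ \ge\ \frac{37\lambda-34u}{48}.
\end{equation}
The first inequality is trivial if $u=1$. If $u<1$, then each $B_i\in\cl\setminus\co$ has $\partial_iu_j(\co)=\min\{z_{ij},1-u\}\ge(1-u)z_{ij}$, and
\[
\sum_{i\in\cl\setminus\co}y_iz_{ij}=\lambda-\sum_{i\in\co}y_iz_{ij}\ge\lambda-\frac u4 .
\]
The second inequality is linear in $\lambda\in[0,11/12]$, so it is enough to check the endpoints. The difference of its two sides is $u^2/4+11u/24$ at $\lambda=0$, and $(u-11/12)^2/4$ at $\lambda=11/12$. Both are nonnegative.

To finish, multiply (\ref{eq:point}) by $\theta_{hj}/D_h$ and sum over $j$.
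\end{proof}

We can afford only a constant number of light balls per constraint, so the logarithmic loss of the usual greedy rule must be avoided. The next proof does this with a diagonal version of the lower barrier argument of~\cite{BSS}.

\begin{lem}\label{lem:barrier}
In polynomial time we can find $\co\subseteq\cl$ with $|\co|\le 2|\ch|+7.1\,Y$ such that $f_h(\co)\ge1$ for all $h$ with $D_h>0$.
\end{lem}
\begin{proof}
Let $m\le|\ch|$ be the number of heavy balls with $D_h>0$. We may assume $m\ge1$, which implies $Y>0$. We start with $\co=\emptyset$ and add one ball in each step. An index $h$ is \emph{active} while $f_h(\co)<1$, and we stop when no index is active. Each index has a \emph{credit} $g_h$, initially $0$. Put $\delta=1/(2Y)$. After $t$ steps, the \emph{barrier} is at $b_t=t\delta-m/Y$. We maintain the invariant
\begin{equation}\label{eq:inv}
s_h:=g_h-b_t>0\ \text{ for all active }h,\qquad \Phi:=\sum_{h\text{ active}}\frac1{s_h}\le Y .
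\end{equation}
It holds at the start, when $s_h=m/Y$ for all $h$.

\emph{One step.} Sums over $h$ run over the indices that are active at the start of the step. Define the normalized gains
\[
a_{ih}=\frac{\partial_if_h(\co)}{\sum_{k\in\cl}y_k\,\partial_kf_h(\co)}\ \ge 0,
\qquad\text{so that}\qquad \sum_{i\in\cl}y_ia_{ih}=1 .
\]
The denominator is positive by Lemma~\ref{lem:progress}. By (\ref{eq:inv}) we have $s_h\ge1/Y$, so $\bar s_h:=s_h-\delta>0$. Advancing the barrier alone would increase $\Phi$ by
\[
\Delta=\sum_h\frac1{\bar s_h}-\Phi=\delta\sum_h\frac1{s_h\bar s_h}>0 .
\]
Let $R=\sum_h1/(s_h\bar s_h^2)$. By the Cauchy--Schwarz inequality, $\Delta^2\le\delta^2\Phi R\le\delta R$. Using $s_h=\bar s_h+\delta$ and $\sum_h1/\bar s_h\le Y+\Delta$, we obtain
\[
\sum_h\frac1{\bar s_h^2}=\frac\Delta\delta+\delta R\ \ge\ \Delta(2Y+\Delta)\ \ge\ \Delta\Big(Y+\sum_h\frac1{\bar s_h}\Big).
\]
The first and last expressions are the sums over $i\in\cl$, with weights $y_i$, of the two sides of
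\begin{equation}\label{eq:choice}
\sum_h\frac{a_{ih}}{\bar s_h^2}\ \ge\ \Delta\Big(1+\sum_h\frac{a_{ih}}{\bar s_h}\Big).
\end{equation}
Hence some $B_i\in\cl$ satisfies (\ref{eq:choice}). It is not in $\co$, because the left side is positive. Add $B_i$ to $\co$, increase each active $g_h$ by $a_{ih}$, and advance the barrier. The new value of $s_h$ is $\bar s_h+a_{ih}>0$, and
\[
\sum_h\Big(\frac1{\bar s_h}-\frac1{\bar s_h+a_{ih}}\Big)
=\sum_h\frac{a_{ih}/\bar s_h^2}{1+a_{ih}/\bar s_h}
\ \ge\ \frac{\sum_ha_{ih}/\bar s_h^2}{1+\sum_ha_{ih}/\bar s_h}\ \ge\ \Delta .
\]
So $\Phi$ does not increase. Dropping the indices that are no longer active only decreases it. Thus (\ref{eq:inv}) is maintained.

\emph{The number of steps.} Suppose that $h$ is still active after $t$ steps. By Lemma~\ref{lem:progress}, a step that raised $f_h$ from $\xi_0$ to $\xi_1<1$ raised $g_h$ by at most
\[
\frac{48(\xi_1-\xi_0)}{37-34\xi_0}\le\int_{\xi_0}^{\xi_1}\frac{48\,d\xi}{37-34\xi}.
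\]
Therefore
\[
g_h\le\int_0^1\frac{48\,d\xi}{37-34\xi}=\frac{24}{17}\ln\frac{37}{3}<3.55 .
\]
On the other hand, $g_h\ge b_t+1/Y=(t/2-m+1)/Y$. It follows that $t+2<2m+7.1\,Y$. Applying this just before the last step gives the bound on $|\co|$.

Each $a_{ih}$ is a rational number of polynomial size determined by $\co$, and each credit is a sum of at most $|\cl|$ such numbers. So the procedure takes polynomial time.
\end{proof}

\subsubsection{The Analysis of the Rounding Algorithm}

The algorithm returns $\ch\cup\co$. By Lemmas~\ref{lem:preproc} and~\ref{lem:barrier}, and since $\rho\ge1$,
\[
|\ch|+|\co|\le3|\ch|+7.1\,Y_0\le 12(\LP-Y_0)+\Big(\frac43+\frac{9\rho}2+7.1\Big)Y_0\le(5\rho+8)\,\LP .
\]
We have proved the following reduction.

\begin{theorem}\label{thm:reduction}
Given a $(\rho,\beta)$-priority rounding with $\rho\ge1$, we can compute in polynomial time a $\beta$-cover with at most $(5\rho+8)\,\LP$ balls.
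\end{theorem}

\noindent\textbf{Remark.} The proof uses no geometry. It applies to any set system, with any supersets of the sets in the role of the $\beta B_i$. If the capacities are uniform, the thresholds impose no restriction. Hence, if the unweighted Set Cover LP can be rounded within a factor of $\rho$ on every subsystem, then the problem with uniform hard capacities has a $(5\rho+8)$-approximation.

\medskip
It remains to give a priority rounding for metric balls. We use the familiar greedy clustering for the uncapacitated problem, run in order of the thresholds.

\begin{lem}\label{lem:metric}
In every metric space there is a $(1,3)$-priority rounding.
\end{lem}
\begin{proof}
Scan $P'$ in nonincreasing order of $\tau_j$. If no ball chosen so far is eligible for $p_j$, call $p_j$ a \emph{leader} and choose a ball of largest radius in $\cs_j$. In the end every point has an eligible ball.

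Let $p_j$ be a leader with chosen ball $B_k$, and let $p_l$ be a later point such that $\cs_j$ and $\cs_l$ share a ball $B_i$. Then $\dist(c_k,p_l)\le r_k+2r_i\le3r_k$ and $U_k\ge\tau_j\ge\tau_l$. So $B_k$ is eligible for $p_l$, and $p_l$ is not a leader. The sets $\cs_j$ of the leaders are therefore pairwise disjoint. Each has weight at least $1$, so there are at most $\sum_iw_i$ leaders.
\end{proof}

Theorem~\ref{thm:reduction} and Lemma~\ref{lem:metric} together give the result for arbitrary capacities.

\begin{theorem}\label{thm:general}
The MGCC problem has a polynomial time $(13,3)$-approximation algorithm.
\end{theorem}

\subsection{The Algorithms for the EGCC and EMCC Problems}

\paragraph*{Overview of the Algorithms.}
Only the priority rounding needs to change. If expansion by $1+\epsilon$ is allowed in $\real^d$, it is enough to cover a sparse set of representative points. A packing argument bounds their number in terms of the fractional cover, and the greedy algorithm then gives $\rho=3+2d\ln(1+2/\epsilon)$ (Lemma~\ref{lem:euclid}). In the plane with monotonic capacities, each point accepts a prefix of the disks in order of decreasing radius. We cut each disk into a constant number of pieces so that the resulting set system has linear shallow cell complexity. This gives $\rho=O(1)$ with $\beta=1$ (Lemma~\ref{lem:plane}). Both lemmas are proved in Appendix~\ref{ap:euclid}. With Theorem~\ref{thm:reduction} they yield the following.

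\begin{theorem}\label{thm:euclid}
For all $d\ge1$ and $\epsilon>0$, the EGCC problem in $\real^d$ has a polynomial time $(23+10d\ln(1+2/\epsilon),\,1+\epsilon)$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:plane}
The EMCC problem in $\real^2$ has a polynomial time $O(1)$-approximation algorithm that does not expand any disk.
\end{theorem}

\appendix

\section{Priority Rounding in Euclidean Spaces}\label{ap:euclid}

Throughout this appendix, $w$ is a fractional priority cover of a nonempty set $P'$, and $W=\sum_iw_i\ge1$.

\subsection{Balls in Any Dimension}

\begin{lem}\label{lem:euclid}
For balls in $\real^d$ with arbitrary capacities, there is a $(3+2d\ln(1+2/\epsilon),\,1+\epsilon)$-priority rounding.
\end{lem}
\begin{proof}
For $p_j\in P'$, let $R_j$ be a weighted median of the radii in $\cs_j$. Then each of the sets
\[
\cs_j^+=\{B_i\in\cs_j:r_i\ge R_j\},\qquad \cs_j^-=\{B_i\in\cs_j:r_i\le R_j\}
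\]
has weight at least $1/2$. Scan $P'$ in nonincreasing order of thresholds. Make $p_l$ a \emph{representative} unless some earlier representative $p_j$ has $\dist(p_j,p_l)\le\epsilon R_j$. In that case every $B_i\in\cs_j^+$ is eligible for $p_l$, since $\dist(c_i,p_l)\le(1+\epsilon)r_i$ and $U_i\ge\tau_j\ge\tau_l$. So it suffices to choose a ball from $\cs_j^+$ for every representative $p_j$.

Fix a ball $B_i$. The representatives $p_j$ with $B_i\in\cs_j^-$ lie in $B_i$, and their pairwise distances exceed $\epsilon r_i$. By comparing volumes, there are at most $N=(1+2/\epsilon)^d$ of them. Summing the weights of the sets $\cs_j^-$, we see that there are at most $2NW$ representatives in all.

Now choose balls greedily. Each $\cs_j^+$ has weight at least $1/2$, so at any time some ball belongs to at least a $1/(2W)$ fraction of the sets $\cs_j^+$ that have not been hit. After $\lceil2W\ln N\rceil$ steps at most $2W$ sets remain, and we take one ball from each. The total is at most $2W\ln N+1+2W\le(3+2\ln N)W$.
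\end{proof}

\subsection{Disks in the Plane}

Given a set system and a subfamily $\mathcal F$ of its sets, the \emph{trace} of an element is the collection of sets in $\mathcal F$ that contain it. We use the following case of the LP rounding theorem of Chan, Grant, K\"onemann and Sharpe, in its derandomized form.

\begin{lem}[\cite{CGKS}]\label{lem:cgks}
Fix constants $C$ and $c$. Consider set systems in which, for all $N,k\ge1$, every subfamily of $N$ sets has at most $CNk^c$ distinct traces of size at most $k$. For such a system, a set cover whose size is $O(1)$ times the minimum weight of a fractional set cover can be found in polynomial time.
\end{lem}

\begin{lem}\label{lem:plane}
For disks in the plane with monotonic capacities, there is an $(O(1),1)$-priority rounding.
\end{lem}
\begin{proof}
By monotonicity we can number the disks so that both $r_i$ and $U_i$ are nonincreasing in $i$. For every point $p_j$, the disks with $U_i\ge\tau_j$ then form a prefix of this order.

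\medskip\noindent\emph{Pieces.}
Divide the plane into eight closed cones of angle $\pi/4$ with apex at the origin. For each $p_j\in P'$ there is a cone $K$ such that the disks $B_i\in\cs_j$ with $p_j-c_i\in K$ have weight at least $1/8$. Assign $p_j$ to such a cone. We cover the points of each cone separately with $O(W)$ disks, and return the union of the eight answers.

Fix a cone $K$, and rotate the coordinates so that $K$ consists of the directions with angle in $[\pi/8,3\pi/8]$. Let $\ell_i$ be the power of two in $(r_i/40,r_i/20]$. Take nested axis-parallel grids with these side lengths, translated so that no point of $P'$ lies on a grid line. For each disk $B_i$ and each closed grid square $Q$ of side $\ell_i$ that meets the sector $B_i\cap(c_i+K)$, create the \emph{piece} $B_i\cap Q$ and give it weight $8w_i$. This piece \emph{covers} $p_j$ if it contains $p_j$ and $U_i\ge\tau_j$.

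Each disk has $O(1)$ pieces. So the pieces form a fractional set cover, of weight $O(W)$, of the points assigned to $K$. A set cover by pieces yields a set of eligible disks that is no larger. By Lemma~\ref{lem:cgks}, it remains to show that any $N$ pieces have $O(Nk^2)$ traces of size at most $k$ under the covering relation.

\medskip\noindent\emph{The shape of a piece.}
Call the piece $B_i\cap Q$ \emph{curved} if $Q\not\subseteq B_i$. For a curved piece, use coordinates centered at $c_i$, and let $q\in Q$ be a point of the sector. Then $r_i\ge|q|\ge r_i-\sqrt2\,\ell_i>0.9r_i$. Both coordinates of $q$ therefore lie between $0.9r_i\sin(\pi/8)>0.34r_i$ and $r_i\cos(\pi/8)<0.93r_i$. Hence $Q\subseteq(0,r_i)^2$. The upper semicircle of $B_i$ is thus the graph of a smooth, strictly decreasing function over the whole horizontal range of $Q$, and the piece is the part of $Q$ on or below this graph. The part of the graph inside $Q$ is the \emph{arc} of the piece.

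For the purpose of counting traces, we increase the radii by tiny generic amounts and keep the squares fixed. This changes neither the traces nor the description above. We may then assume that the radii are strictly decreasing, that no circle passes through a point of $P'$ or a corner of a square, that no two circles are tangent or meet on a side of a square, and that no three circles share a point.

\medskip\noindent\emph{From traces to vertices.}
Let $A_1,\dots,A_N$ be any pieces, listed in the order of their disks, and let $Q_1,\dots,Q_N$ be their squares. If $a\le b$ and the interiors of $Q_a$ and $Q_b$ meet, then $Q_a\supseteq Q_b$. Define
\[
F_b=\{a\le b: Q_a\supseteq Q_b\}.
\]
The pieces indexed by $F_b$ come from distinct disks. The \emph{$b$-depth} of a point $q\in Q_b$ is the number of $a\in F_b$ with $q\in A_a$.

Suppose that $A_b$ is the last piece in the trace of $p_j$. By the prefix property, this trace is exactly $\{A_a: a\in F_b,\ p_j\in A_a\}$. The arcs of the curved pieces indexed by $F_b$ divide $Q_b$ into faces, and the trace is determined by $b$ and the face containing $p_j$. So it suffices to count, over all $b$, the faces inside $A_b$ with $b$-depth at most $k$.

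Each such face has a vertex on its boundary. This vertex is a corner of $Q_b$, a point where an arc meets a side of $Q_b$, or a crossing of two arcs. It lies in $A_b$ and has $b$-depth at most $k+2$. Call a vertex with these two properties \emph{$b$-shallow}. A vertex is incident to at most four faces, so we only need to count the $b$-shallow vertices over all $b$.

\medskip\noindent\emph{Vertices on the sides.}
Orient a side of $Q_b$ upward or to the right. Every piece indexed by $F_b$ meets it in a possibly empty initial segment. Among the $b$-shallow points where arcs meet this side, the first one lies in the pieces of all the others. Hence there are at most $k+2$ of them. The sides and corners contribute $O(Nk)$ vertices in total.

\medskip\noindent\emph{Crossings.}
Let $q$ be a $b$-shallow crossing of the arcs of $A_a$ and $A_e$, where $a<e$ are in $F_b$. Then $a\in F_e\subseteq F_b$, so $q$ has $e$-depth at most $k+2$. We claim that, for a fixed $e$, the arc of $A_e$ has only $O(k)$ crossings of $e$-depth at most $k+2$ with arcs of pieces $A_a$, $a\in F_e\setminus\{e\}$.

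Let $\varphi_a$ and $\varphi_e$ be the functions describing the two upper semicircles over the horizontal range of $Q_e$. An upper semicircle of radius $r$ satisfies $\varphi''=-(1+\varphi'^2)^{3/2}/r$. The disk of $A_e$ is the smaller one, so $\varphi_e-\varphi_a$ has a negative second derivative at each of its critical points. It therefore has no interior local minimum, and the set where $\varphi_e>\varphi_a$ is an interval. Consequently, at any crossing of the two arcs, either the whole part of the arc of $A_e$ to the left of the crossing, or the whole part to its right, lies in $A_a$.

Consider the crossings of the left type that have $e$-depth at most $k+2$. The leftmost one lies in every piece $A_a$ involved in these crossings, so at most $k+2$ pieces are involved. Each accounts for at most two crossings. The right type is symmetric, and the claim follows. Thus only $O(Nk)$ distinct crossing points are $b$-shallow for some $b$.

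Finally, suppose that a point $q$ is a $b$-shallow crossing for each of $b_1<\dots<b_t$. Then $q$ is interior to all the squares $Q_{b_1},\dots,Q_{b_t}$, so $b_1,\dots,b_t\in F_{b_t}$. Since $q$ lies in all of $A_{b_1},\dots,A_{b_t}$, we get $t\le k+2$. The crossings therefore contribute $O(Nk^2)$ to the count, as required.
\end{proof}

\section{Hardness and Integrality Gap}\label{ap:lower}

Both constructions below are known. We recall them to show in what sense our bounds are tight.

\paragraph*{The expansion factor $3$.}
Following~\cite{BBIV}, take the incidence graph of a Set Cover instance with its shortest path metric. Let $P$ be the set of element vertices, and center a ball of radius $1$ and capacity $n$ at each set vertex. An element outside a set is at distance at least $3$ from the vertex of that set. So for $\beta<3$, the $\beta$-covers are exactly the set covers. By~\cite{DS}, an $(o(\log n),\beta)$-approximation is NP-hard to find. Hence the expansion in Theorems~\ref{thm:mono} and~\ref{thm:general} cannot be reduced unless $\mathrm P=\mathrm{NP}$.

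\paragraph*{The approximation factor $2$.}
Take two balls of capacity $U$ that both contain the same $U+1$ points. The values $x_{ij}=1/2$ and $y_i=(U+1)/(2U)$ are feasible, so $\LP\le1+1/U$. For every $\beta$, a $\beta$-cover needs both balls. Letting $U$ grow shows that the bound $2\,\LP$ behind Theorem~\ref{thm:mono} is best possible, even for uniform capacities.

\end{document}
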